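\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cub}{\mathrm{Cub}_{\omega_1}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\gp}{\mathfrak{gp}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MRP}{\mathsf{MRP}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
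\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\s}{\subseteq}

\title{Non-Galvin families of clubs of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Proper Forcing Axiom implies the failure of Galvin's property for the club filter on $\omega_1$, as conjectured by Garti, Hayut, Horowitz and Magidor. We also show that under this axiom no $\sigma$-complete uniform ideal on $\omega_1$ is $(\aleph_2,\aleph_1,\aleph_0)$-saturated, which answers a question of Larson. Finally, we answer a question of Garti by proving, modulo large cardinals, that the Galvin number can be $\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about Galvin's property at the first uncountable cardinal. For a filter $\mathscr{F}$ and cardinals $\kappa\leq\lambda$, the principle $\Gal(\mathscr{F},\kappa,\lambda)$ says that for every sequence $\langle A_\alpha\mid\alpha<\lambda\rangle$ in $\mathscr{F}$ there is $I\in[\lambda]^\kappa$ with $\bigcap_{\alpha\in I}A_\alpha\in\mathscr{F}$. A filter over $\omega_1$ is called \emph{Galvin} if $\Gal(\mathscr{F},\aleph_1,\aleph_2)$ holds. Galvin proved that the club filter $\Cub$ has this property under $\mathsf{CH}$ \cite{BHM}. Abraham and Shelah \cite{AS} forced the opposite, by adding arbitrarily many clubs such that any uncountably many of them have finite intersection. The extent of the failure is measured by the \emph{Galvin number} $\gp$, the least $\lambda$ for which $\Gal(\Cub,\aleph_1,\lambda^+)$ holds. It satisfies $\aleph_1\leq\gp\leq 2^{\aleph_0}$ \cite{Tiltan}.

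Our aim is to settle three problems on the club filter and its dual ideal, all left open in \cite{GHHM}. In related work of Benhamou, Garti, Gitik and Poveda \cite{BGGP}, two counting devices are used to produce non-Galvin filters. The first, introduced in \cite{BGS}, is a slim Kurepa tree. Many branches have to pass separately through small levels; this refutes a polarized partition relation, and with it Galvin's property for suitable ultrafilters. The second is an independent family. A set in the filter it generates depends on few generators, and is contained in no other generator. Neither device applies as it stands to our problems, since the Proper Forcing Axiom ($\PFA$) forbids Kurepa trees and since we are not free to choose the filter. We shall see that both nevertheless have loose analogues for $\Cub$.

\smallskip

The paper has three parts. The first (\S\ref{SecClubs}) contains the main result. Garti \cite{WeakDiamond} derived from $\PFA$ a family of $\aleph_2$ clubs, any $\aleph_2$ of which have finite intersection. This says nothing about subfamilies of size $\aleph_1$. Later, Garti, Hayut, Horowitz and Magidor \cite{GHHM,GHHM2} showed that $\Cub$ is non-Galvin in the usual forcing model of $\PFA$, and conjectured that this follows from the axiom itself. In Theorem~\ref{ThmMain} we confirm the conjecture: \emph{$\PFA$ implies that there are $\aleph_2$ clubs of $\omega_1$ such that the intersection of any uncountably many of them has order type at most $\omega+1$.} Under Martin's Maximum ($\MM$) the bound $\omega+1$ cannot be lowered. The idea is to use functions attached to the clubs, two of which have to be separated only at the points where the intersection of their clubs accumulates.

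\smallskip

The second part (\S\ref{SecPolarized}) concerns polarized relations, ultrafilters and saturation. A $\sigma$-complete uniform ideal over $\omega_1$ is \emph{$(\aleph_2,\lambda,\aleph_0)$-saturated} if among any $\aleph_2$ positive sets there are $\lambda$ many, every countably many of which have positive intersection. Laver \cite{Laver} forced such an ideal with $\lambda=\aleph_2$, and Larson \cite{Larson} proved that there is none under Martin's Axiom with $2^{\aleph_0}=\aleph_2$. Larson asked what forcing axioms say about the case $\lambda=\aleph_1$, the so-called \emph{weakly Laver} ideals, and in particular about the non-stationary ideal $\NS$ (see the introduction of \cite{GHHM}). The best result so far points in the positive direction: under $\MM$, among any $\aleph_2$ stationary sets there are $\aleph_1$ many whose \emph{finite} intersections are stationary \cite{DowTall,GHHM}. We show that the answer is negative. Under $\PFA$, and hence under $\MM$, no such ideal is even $(\aleph_2,\aleph_0,\aleph_0)$-saturated (Corollary~\ref{CorLarson}). We also prove that under $\PFA$ no uniform ultrafilter over $\omega_1$ is Galvin (Corollary~\ref{CorUltra}).

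\smallskip

The last part (\S\ref{SecCofinality}) addresses Garti's question \cite{Tiltan} of whether $\gp$ can have countable cofinality; see also \cite{GHHM,BGP}. By \cite{GHHM}, a good scale at a singular $\mu$ of countable cofinality implies $\gp\neq\mu$, so a positive answer requires large cardinals. Garti \cite{Magidorlike} obtained one for a variant of $\gp$, by forcing over a model of $\mathsf{AD}$. We give a positive answer in $\mathsf{ZFC}$. Assuming $\GCH$, Theorem~\ref{ThmGp} determines exactly which cardinals of countable cofinality can be made equal to $\gp$ by a proper cardinal-preserving forcing. In particular, $\gp=\aleph_\omega$ is consistent.

\subsection{Notation}
For forcing conditions, $q\geq p$ means that $q$ is stronger than $p$. A \emph{club} is a club of $\omega_1$ unless stated otherwise. For $X\s\omega_1$, $\acc(X)$ is the set of nonzero $\delta<\omega_1$ with $\sup(X\cap\delta)=\delta$. For each limit $\delta<\omega_1$ we fix a strictly increasing cofinal map $\ell_\delta\colon\omega\to\delta$. The letter $\theta$ denotes a sufficiently large regular cardinal, and $\delta_M:=M\cap\omega_1$ for countable $M\prec H(\theta)$.

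Recall that $\PFA$ implies $\MA$ and $2^{\aleph_0}=\aleph_2$. Under $\MA$, any $\aleph_1$ functions in ${}^\omega\omega$ are eventually dominated by a single function. Also, any $\aleph_1$ subsets of a countable set whose finite intersections are infinite have an infinite pseudo-intersection.

\section{The failure of Galvin's property under $\PFA$}\label{SecClubs}

The goal of this section is the following theorem.

\begin{theorem}\label{ThmMain}
Assume $\PFA$. There is a sequence of clubs $\langle C_\alpha\mid\alpha<\omega_2\rangle$ such that $\otp(\bigcap_{\alpha\in I}C_\alpha)\leq\omega+1$ for every uncountable $I\s\omega_2$. In particular, $\Gal(\Cub,\aleph_1,\aleph_2)$ fails and $\gp=\aleph_2$.
\end{theorem}

\subsection{Slim systems}
In a recursive construction of such a sequence the difficulty lies at the stages of cofinality $\omega_1$, where an uncountable subfamily with a large intersection may appear for the first time. We avoid it by maintaining a requirement that involves only two indices at a time. It allows a counting argument resembling the one for slim Kurepa trees in \cite{BGS,BGGP}.

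\begin{definition}\label{DefSlim}
A \emph{slim system} of length $\gamma$ is a sequence $\langle(C_\alpha,h_\alpha)\mid\alpha<\gamma\rangle$ of clubs $C_\alpha$ and functions $h_\alpha\colon\omega_1\to\omega_1$ such that:
\begin{enumerate}
\item if $\beta<\alpha$ and $\delta\in\acc(C_\alpha\cap C_\beta)$ then $h_\beta(\delta)<h_\alpha(\delta)$;
\item $h_\alpha[\varepsilon]\s\varepsilon$ for every $\varepsilon\in C_\alpha$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{LemCount}
Let $\langle(C_\alpha,h_\alpha)\mid\alpha<\gamma\rangle$ be a slim system, $I\s\gamma$ and $\delta<\varepsilon<\omega_1$. Suppose that $\varepsilon\in C_\alpha$ and $\delta\in\acc(C_\alpha\cap C_\beta)$ for all $\alpha,\beta\in I$. Then $I$ is countable.
\end{lemma}
\begin{proof}
The map $\alpha\mapsto h_\alpha(\delta)$ is one-to-one on $I$ by Clause~(1), and it takes values below $\varepsilon$ by Clause~(2).
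\end{proof}

The forcing axiom enters through the next lemma.

\begin{lemma}\label{LemMain}
Assume $\PFA$, and let $\langle(C_\beta,h_\beta)\mid\beta<\gamma\rangle$ be a slim system with $\gamma<\omega_2$. There is a club $C$ such that $\{\beta<\gamma\mid\delta\in\acc(C\cap C_\beta)\}$ is countable for every $\delta<\omega_1$.
\end{lemma}

We derive the theorem now, and prove the lemma in \S\ref{SubsecExtend}.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
We build a slim system of length $\omega_2$ by recursion. The union of an increasing chain of slim systems is slim, so it is enough to extend a system of length $\gamma<\omega_2$ by one step. Take $C$ from Lemma~\ref{LemMain} and set
\begin{align*}
h_\gamma(\delta)&:=\sup\{h_\beta(\delta)+1\mid\beta<\gamma,\ \delta\in\acc(C\cap C_\beta)\},\\
C_\gamma&:=\{\varepsilon\in C\mid h_\gamma[\varepsilon]\s\varepsilon\}.
\end{align*}
By the choice of $C$ the values of $h_\gamma$ are countable, so $C_\gamma$ is a club. Both clauses of Definition~\ref{DefSlim} clearly persist.

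Now let $I\s\omega_2$, and suppose that $X:=\bigcap_{\alpha\in I}C_\alpha$ has order type at least $\omega+2$. Let $\delta$ be the supremum of the first $\omega$ members of $X$, and pick $\varepsilon\in X$ above $\delta$. Lemma~\ref{LemCount} shows that $I$ is countable. It follows that $\aleph_1<\gp\leq 2^{\aleph_0}=\aleph_2$.
\end{proof}

\subsection{Extending a slim system}\label{SubsecExtend}
Besides $\MA$, the only consequence of $\PFA$ used in our constructions is Moore's Mapping Reflection Principle, $\MRP$ \cite{MRP}. We recall the instance that we need. A set $\Sigma\s[\omega_1]^{\aleph_0}$ is \emph{open} if every $x\in\Sigma$ has a finite subset $s$ such that all infinite $y$ with $s\s y\s x$ belong to $\Sigma$. It is \emph{$M$-stationary} if it meets $E\cap M$ for every club $E$ of $[\omega_1]^{\aleph_0}$ that belongs to $M$. Suppose that an open $M$-stationary set $\Sigma(M)$ is given for each $M$ in a club of countable elementary submodels of $H(\theta)$. Then $\MRP$ provides a continuous $\in$-chain $\langle M_\nu\mid\nu<\omega_1\rangle$ in that club such that, for every limit $\nu$, we have $M_\xi\cap\omega_1\in\Sigma(M_\nu)$ for all sufficiently large $\xi<\nu$.

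\begin{lemma}\label{LemMRP}
Assume $\MRP$ and let $z\in H(\theta)$. Suppose that for each countable $M\prec H(\theta)$ with $z\in M$ we are given a set $O_M\s\delta_M$ that is open in the order topology and meets every club belonging to $M$. Then there is a club $C$ such that every $\delta\in\acc(C)$ equals $\delta_M$ for some such $M$ for which $(C\cap\delta)\setminus O_M$ is bounded in $\delta$.
\end{lemma}
\begin{proof}
Put $\Sigma(M):=\{x\in[\omega_1]^{\aleph_0}\mid\sup(x)\in O_M\}$. If $x\in\Sigma(M)$, choose $\eta<\sup(x)$ with $(\eta,\sup(x)]\s O_M$, and $\zeta\in x$ above $\eta$. Then $s=\{\zeta\}$ witnesses openness at $x$. If $E\in M$ is a club of $[\omega_1]^{\aleph_0}$, then $\acc(E\cap\omega_1)$ is a club of $\omega_1$ in $M$, and any of its points in $O_M$ belongs to $\Sigma(M)\cap E\cap M$. Apply $\MRP$ and let $C:=\{\delta_{M_\nu}\mid\nu<\omega_1\}$.
\end{proof}

We would like $O_M$ to stay away from all the clubs $C_\beta$ with $\beta\notin M$. Asper\'o and Krueger \cite{AK} combined $\MRP$ with Martin's Axiom in order to handle $\aleph_1$ closed sets at once, and we follow them in this. The new point is the claim below, which says that a slim system always leaves room for such an $O_M$.

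\begin{proof}[Proof of Lemma~\ref{LemMain}]
Let $M\prec H(\theta)$ be countable and contain the system, and write $\delta:=\delta_M$.

\begin{claim}\label{ClaimCover}
If $D\in M$ is a club and $s\s\gamma\setminus M$ is finite, then $D\cap\delta\nsubseteq\bigcup_{\beta\in s}C_\beta$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose otherwise and put $k:=|s|$. Let $\varepsilon_0<\dots<\varepsilon_k$ be the first $k+1$ members of $\acc(D)$; they belong to $M$. For $j\leq k$ choose in $M$ an ultrafilter $W_j$ over $\varepsilon_j$ that contains $(D\cap\varepsilon_j)\setminus\eta$ for all $\eta<\varepsilon_j$. By our assumption there is $\beta_j\in s$ with $C_{\beta_j}\cap\varepsilon_j\in W_j$. The members of $W_j$ are unbounded in $\varepsilon_j$, so $\varepsilon_j\in C_{\beta_j}$.

Pick $i<j$ with $\beta_i=\beta_j$, and consider
$$I:=\{\alpha<\gamma\mid C_\alpha\cap\varepsilon_i\in W_i\text{ and }\varepsilon_j\in C_\alpha\}.$$
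For $\alpha,\beta\in I$ we have $C_\alpha\cap C_\beta\cap\varepsilon_i\in W_i$, hence $\varepsilon_i\in\acc(C_\alpha\cap C_\beta)$. By Lemma~\ref{LemCount}, $I$ is countable. Since $I\in M$, it follows that $I\s M$. But $\beta_i\in I\setminus M$, a contradiction.
\end{proof}

Consider the sets $(D\cap\delta)\setminus\bigcup_{\beta\in s}C_\beta$, for $D$ and $s$ as in the claim. There are at most $\aleph_1$ of them, and they are closed under finite intersections. Applying the claim to the tails $D\setminus\eta$, $\eta<\delta$, we see that each of them is unbounded in $\delta$. By $\MA$ they have an infinite pseudo-intersection $x\s\delta$.

The set $x$ is almost contained in every club of $M$. So it has order type $\omega$ and is cofinal in $\delta$, and we may assume that it consists of limit ordinals. Let $\langle x_n\mid n<\omega\rangle$ be its increasing enumeration.

Fix $\beta\in\gamma\setminus M$. For almost all $n$ we have $x_n\notin C_\beta$. As $C_\beta$ is closed, there is $u_\beta\in{}^\omega\omega$ such that the interval $(\ell_{x_n}(u_\beta(n)),x_n]$ misses $C_\beta$ for almost all $n$. By $\MA$, some $u\in{}^\omega\omega$ eventually dominates every $u_\beta$. Define
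$$O_M:=\bigcup_{n<\omega}(\ell_{x_n}(u(n)),x_n].$$
This set is open, and it meets every club of $M$ because it includes $x$. In addition, $O_M\cap C_\beta$ is bounded in $\delta$ for every $\beta\in\gamma\setminus M$.

Let $C$ be given by Lemma~\ref{LemMRP}, and let $\delta<\omega_1$. If $\delta\notin\acc(C)$ then there is no $\beta$ with $\delta\in\acc(C\cap C_\beta)$. Otherwise, take $M$ with $\delta_M=\delta$ such that a tail of $C\cap\delta$ lies in $O_M$. Then $\delta\in\acc(C\cap C_\beta)$ implies $\beta\in M$, and $M$ is countable.
\end{proof}

One may ask whether $\PFA$ also yields finite intersections, as in \cite{AS}. The following routine argument shows that it does not, since $\MM$ implies both $\PFA$ and Chang's conjecture \cite{FMS}.

\begin{proposition}
Assume $\MA$ and $(\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$. For every sequence of clubs $\langle C_\alpha\mid\alpha<\omega_2\rangle$ there is an uncountable $I\s\omega_2$ such that $\otp(\bigcap_{\alpha\in I}C_\alpha)\geq\omega+1$.
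\end{proposition}
\begin{proof}
Choose $N\prec H(\theta)$ containing the sequence, with $|N\cap\omega_2|=\aleph_1$ and $\delta:=N\cap\omega_1$ countable. Every finite intersection of the clubs $C_\alpha$, $\alpha\in N$, belongs to $N$, and so is unbounded in $\delta$. Hence some infinite $x\s\delta$ is almost contained in all of them. The finite set $x\setminus C_\alpha$ is the same for uncountably many $\alpha\in N$. The intersection of the corresponding clubs is infinite and closed.
\end{proof}

\section{Polarized relations, ultrafilters and saturated ideals}\label{SecPolarized}

In \cite{BGS,BGGP} the passage from a slim tree to a non-Galvin ultrafilter goes through a coloring with no large monochromatic rectangle. In this section we produce two such colorings from $\PFA$.

\subsection{Non-Galvin ultrafilters over $\omega_1$}
We use the following theorem of Moore \cite{Lspace}, which holds in $\mathsf{ZFC}$. There is $d\colon\omega_1\times\omega_1\to\omega_1$ such that for all uncountable $X,Y\s\omega_1$ and all $\tau<\omega_1$ there are $\xi\in X$ and $\zeta\in Y$ with $\xi<\zeta$ and $d(\xi,\zeta)=\tau$.

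\begin{proposition}\label{PropColoring}
If $\Cub$ is not Galvin, then there is $c\colon\omega_2\times\omega_1\to\omega_1$ such that $c[I\times X]=\omega_1$ for all uncountable $I\s\omega_2$ and $X\s\omega_1$.
\end{proposition}
\begin{proof}
Let $\langle C_\alpha\mid\alpha<\omega_2\rangle$ be clubs witnessing the assumption. Put $n_\alpha(\xi):=\min(C_\alpha\setminus(\xi+1))$ and $c(\alpha,\xi):=d(\xi,n_\alpha(\xi))$.

Fix $I$, $X$ and a color $\tau$. For some $\eta<\omega_1$ the set $Y:=\{n_\alpha(\eta)\mid\alpha\in I\}$ is uncountable. Otherwise, the limit ordinals closed under $\eta\mapsto\sup_{\alpha\in I}n_\alpha(\eta)$ would form a club included in $\bigcap_{\alpha\in I}C_\alpha$. Choose $\xi\in X\setminus\eta$ and $\alpha\in I$ with $\xi<n_\alpha(\eta)$ and $d(\xi,n_\alpha(\eta))=\tau$. Since $\eta\leq\xi<n_\alpha(\eta)$, we have $n_\alpha(\xi)=n_\alpha(\eta)$, and so $c(\alpha,\xi)=\tau$.
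\end{proof}

\begin{corollary}\label{CorUltra}
Under $\PFA$, $\binom{\omega_2}{\omega_1}\nrightarrow\binom{\omega_1}{\omega_1}_2$, and no uniform ultrafilter over $\omega_1$ is Galvin.
\end{corollary}
\begin{proof}
By Theorem~\ref{ThmMain} and Proposition~\ref{PropColoring} there is $c\colon\omega_2\times\omega_1\to 2$ that is constant on no product of two uncountable sets. Given a uniform ultrafilter $\mathscr{U}$, there is $i<2$ such that $\{\xi\mid c(\alpha,\xi)=i\}\in\mathscr{U}$ for $\aleph_2$ many $\alpha$. Any uncountably many of these sets have countable intersection.
\end{proof}

Benhamou, Moore and Serafin \cite{BMS} proved from $\PFA$ that even the weaker principle $\Gal(\mathscr{U},\aleph_0,\aleph_2)$ fails when $\mathscr{U}$ is Todorcevic's ultrafilter derived from a coherent Aronszajn tree. The corollary covers all uniform ultrafilters, but makes no claim about that principle.

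\subsection{Larson's question}
Our next goal is a coloring with countably many colors for which already infinitely many rows are enough.

\begin{theorem}\label{ThmPolarized}
$\PFA$ implies $\binom{\omega_2}{\omega_1}\nrightarrow\binom{\omega}{\omega_1}_\omega$. That is, there is a coloring of $\omega_2\times\omega_1$ with countably many colors that is not constant on $J\times X$ for any infinite $J\s\omega_2$ and uncountable $X\s\omega_1$.
\end{theorem}

\begin{corollary}\label{CorLarson}
Assume $\PFA$, and let $\mathscr{I}$ be a proper $\sigma$-complete ideal over $\omega_1$ containing the singletons. There are $\aleph_2$ many $\mathscr{I}$-positive sets such that any infinitely many of them have countable intersection. In particular, there is no weakly Laver ideal over $\omega_1$, and $\MM$ implies that $\NS$ is not weakly Laver.
\end{corollary}
\begin{proof}
Let $c$ be the coloring given by the theorem. For each $\alpha$ there is a color $k$ such that $\{\xi\mid c(\alpha,\xi)=k\}\notin\mathscr{I}$, and one color works for $\aleph_2$ many $\alpha$. The corresponding sets are as required.
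\end{proof}

We prepare the proof of the theorem with three lemmas. For limit $\delta$ and $m<\omega$ let $K^\delta_m:=(\ell_\delta(m),\ell_\delta(m+1)]$. If $\delta\in\acc(X)$ and $n<\omega$, let
$$t_\delta(X,n):=\text{the second smallest $m\geq n$ such that $X\cap K^\delta_m\neq\emptyset$}.$$
Note that if $Y\s X$ and $\delta\in\acc(Y)$, then $t_\delta(X,n)\leq t_\delta(Y,n)$. The first lemma is a standard kind of application of $\MRP$.

\begin{lemma}\label{LemThin}
Assume $\MRP$, and let $G_\delta\in{}^\omega\omega$ for $\delta<\omega_1$. There is a club $C$ such that for every $\delta\in\acc(C)$, $G_\delta(n)\leq t_\delta(C,n)$ for all but finitely many $n$.
\end{lemma}
\begin{proof}
We may assume that each $G_\delta$ is increasing. Given a countable $M\prec H(\theta)$, put $\delta:=\delta_M$ and list the clubs of $M$ as $\langle D_i\mid i<\omega\rangle$. Each of them is unbounded in $\delta$. So we can choose $m_0<m_1<\cdots$ with $D_i\cap K^\delta_{m_i}\neq\emptyset$ and $m_{i+1}\geq G_\delta(m_i)$. Put $O_M:=\bigcup_{i<\omega}K^\delta_{m_i}$, and let $C$ be given by Lemma~\ref{LemMRP}.

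Let $\delta\in\acc(C)$, and take the corresponding $M$. For large $n$, the first two $m\geq n$ with $C\cap K^\delta_m\neq\emptyset$ are of the form $m_i<m_j$. Hence $t_\delta(C,n)=m_j\geq G_\delta(m_i)\geq G_\delta(n)$.
\end{proof}

For each $\alpha<\omega_2$ fix a $\s$-increasing continuous sequence $\langle a^\alpha_\eta\mid\eta<\omega_1\rangle$ of countable sets with union $\alpha$. A Kurepa tree provides $\aleph_2$ functions from $\omega_1$ to $\omega$ that are pairwise eventually different. The next lemma is a substitute for this, in which ``one-to-one'' is weakened to ``finite-to-one''.

\begin{lemma}\label{LemFinite}
Assume $\MRP$. There are clubs $E_\alpha$ and functions $f_\alpha\colon\omega_1\to\omega$, for $\alpha<\omega_2$, such that for all $\delta\in\acc(E_\alpha)$ and all $n\geq f_\alpha(\delta)$,
\begin{equation}\tag*{$(\star)_\alpha$}
|\{\beta\in a^\alpha_{\ell_\delta(n)}\mid f_\beta(\delta)\leq n\}|\leq t_\delta(E_\alpha,n).
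\end{equation}
\end{lemma}
\begin{proof}
Suppose that $E_\beta$ and $f_\beta$ have been defined for all $\beta<\alpha$.

\begin{claim}
For every countable $J\s\alpha$ there are club many $\delta$ for which $\beta\mapsto f_\beta(\delta)$ is finite-to-one on $J$.
\end{claim}
\begin{proof}[Proof of claim]
Let $D:=\omega_1\cap\bigcap_{\beta\in J}E_\beta$, and choose $\eta$ such that $J\cap\beta\s a^\beta_\eta$ for all $\beta\in J$. Let $\delta\in\acc(D)$ be above $\eta$, let $k<\omega$, and put $J':=\{\beta\in J\mid f_\beta(\delta)\leq k\}$. Fix $n\geq k$ with $\ell_\delta(n)\geq\eta$. For every $\beta\in J'$, $(\star)_\beta$ gives
$$|J'\cap\beta|\leq t_\delta(E_\beta,n)\leq t_\delta(D,n).$$
The last number does not depend on $\beta$, so $J'$ is finite.
\end{proof}

For $\eta<\omega_1$ let $D_\eta$ be a club witnessing the claim for $J=a^\alpha_\eta$. Let $D^*$ be the set of limit ordinals in the diagonal intersection of the $D_\eta$'s. For $\delta\in D^*$ and $n<\omega$ the left-hand side of $(\star)_\alpha$ is finite; call it $G_\delta(n)$. For other $\delta$ let $G_\delta$ be arbitrary.

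Take $C$ from Lemma~\ref{LemThin} and put $E_\alpha:=C\cap D^*$. For $\delta\in\acc(E_\alpha)$ we have $G_\delta(n)\leq t_\delta(C,n)\leq t_\delta(E_\alpha,n)$ for all $n$ from some point on, and we let $f_\alpha(\delta)$ be such a point. Elsewhere, put $f_\alpha(\delta):=0$.
\end{proof}

Fix $E_\alpha$ and $f_\alpha$ as above. The claim already suffices to deal with $\NS$. For arbitrary ideals we need to refine the colors. For $\delta\in\acc(E_\alpha)$ set
$$Z^\alpha_\delta:=\{\beta\in a^\alpha_\delta\mid f_\beta(\delta)=f_\alpha(\delta)\}.$$
By $(\star)_\alpha$, the set $Z^\alpha_\delta\cap a^\alpha_\eta$ is finite for each $\eta<\delta$. Fix also distinct reals $\langle r_\xi\mid\xi<\omega_1\rangle$ in ${}^\omega2$, and for $\xi\neq\zeta$ let $\Delta(\xi,\zeta):=\min\{n\mid r_\xi(n)\neq r_\zeta(n)\}$.

\begin{lemma}\label{LemMA}
Assume $\MA$. For each $\alpha<\omega_2$ there is $g_\alpha\colon\acc(E_\alpha)\to\omega$ such that $|Z^\alpha_\delta\cap Z^\alpha_\varepsilon|\leq\Delta(\delta,\varepsilon)$ whenever $\delta\neq\varepsilon$ and $g_\alpha(\delta)=g_\alpha(\varepsilon)$.
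\end{lemma}
\begin{proof}
We omit the superscript $\alpha$. Let $\mathbb{Q}$ consist of the finite partial functions with the stated property, ordered by inclusion. Any point can be added to the domain of a condition, by giving it an unused value. So it is enough to prove that $\mathbb{Q}$ is ccc.

Given uncountably many conditions, the $\Delta$-system lemma lets us select among them distinct conditions $\langle p_\nu\mid\nu<\omega_1\rangle$ that agree on a set $R$ and satisfy
$$\dom(p_\nu)=R\cup\{\delta^i_\nu\mid i<k\},\qquad\nu<\delta^0_\nu<\dots<\delta^{k-1}_\nu.$$
For limit $\nu$, the finite sets $Z_{\delta^i_\nu}\cap a_\nu$ are included in $a_\eta$ for some $\eta<\nu$. By Fodor's lemma there are a stationary $T$ and finite sets $z_i$ with $Z_{\delta^i_\nu}\cap a_\nu=z_i$ for all $\nu\in T$ and $i<k$. Let $m<\omega$ bound the sizes of the $z_i$'s. Shrinking $T$, we may assume that $p_\nu(\delta^i_\nu)$ and $r_{\delta^i_\nu}\restriction m$ do not depend on $\nu\in T$.

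Pick $\nu<\nu'$ in $T$ with $\dom(p_\nu)\s\nu'$. We check that $p_\nu\cup p_{\nu'}\in\mathbb{Q}$. Let $\delta:=\delta^i_\nu$ and $\varepsilon:=\delta^j_{\nu'}$ receive the same value. Since $Z_\delta\s a_{\nu'}$ and $z_j\s a_\nu$,
$$Z_\delta\cap Z_\varepsilon=Z_\delta\cap z_j=z_i\cap z_j.$$
Put $\delta':=\delta^j_\nu$, so that $\Delta(\delta',\varepsilon)\geq m\geq|z_i\cap z_j|$. If $i=j$ then $\delta=\delta'$ and we are done. Otherwise $\delta\neq\delta'$ and $p_\nu(\delta)=p_\nu(\delta')$, whence $|z_i\cap z_j|\leq|Z_\delta\cap Z_{\delta'}|\leq\Delta(\delta,\delta')$. Therefore
$$\Delta(\delta,\varepsilon)\geq\min\{\Delta(\delta,\delta'),\Delta(\delta',\varepsilon)\}\geq|z_i\cap z_j|,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPolarized}]
Fix injections $e_\xi\colon\xi+1\to\omega$ for $\xi<\omega_1$. If $\xi\geq\min\acc(E_\alpha)$, let $\pi_\alpha(\xi):=\max(\acc(E_\alpha)\cap(\xi+1))$ and
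$$c(\alpha,\xi):=\langle e_\xi(\pi_\alpha(\xi)),\,f_\alpha(\pi_\alpha(\xi)),\,g_\alpha(\pi_\alpha(\xi))\rangle.$$
For smaller $\xi$ put $c(\alpha,\xi):=\langle0,0,0\rangle$.

Suppose that $c$ is constant on $J\times X$, where $J$ is countably infinite and $X$ is uncountable. Let $D:=\bigcap_{\alpha\in J}\acc(E_\alpha)$, and choose $\eta\in D$ such that $J\cap\alpha\s a^\alpha_\eta$ for all $\alpha\in J$. Choose $\xi<\xi'$ in $X\setminus\eta$ with $D\cap(\xi,\xi']\neq\emptyset$.

As $e_\xi$ and $e_{\xi'}$ are one-to-one, the first coordinate of $c$ shows that $\delta:=\pi_\alpha(\xi)$ and $\varepsilon:=\pi_\alpha(\xi')$ do not depend on $\alpha\in J$. Moreover, $\eta\leq\delta\leq\xi<\varepsilon$. Let $\alpha\in J$. The second coordinate shows that $J\cap\alpha\s Z^\alpha_\delta\cap Z^\alpha_\varepsilon$, and the third that $g_\alpha(\delta)=g_\alpha(\varepsilon)$. Thus $|J\cap\alpha|\leq\Delta(\delta,\varepsilon)$ for every $\alpha\in J$. This is impossible, since $J$ is infinite.
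\end{proof}

\begin{remark}
The set $J$ in Theorem~\ref{ThmPolarized} cannot be taken finite. Indeed, the result of \cite{DowTall,GHHM} quoted in the introduction shows that $\MM$ implies $\binom{\omega_2}{\omega_1}\rightarrow\binom{n}{\omega_1}_\omega$ for every $n<\omega$.
\end{remark}

\begin{question}
Is $\MA$ alone consistent with the existence of a weakly Laver ideal over $\omega_1$?
\end{question}

\section{On the cofinality of the Galvin number}\label{SecCofinality}

In this section $\mu$ is an uncountable cardinal of cofinality $\omega$, and $\langle\mu_n\mid n<\omega\rangle$ is an increasing sequence of uncountable cardinals with limit $\mu$. Consider the following statement.
\begin{quote}
$(\ast)_\mu$\quad For every sequence $\langle x_\alpha\mid\alpha<\mu^+\rangle$ of countable subsets of $\mu$ there is an uncountable $I\s\mu^+$ such that $\bigcup_{\alpha\in I}x_\alpha$ is countable.
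\end{quote}
It follows from Chang's conjecture $(\mu^+,\mu)\twoheadrightarrow(\aleph_1,\aleph_0)$, applied to a structure on $\mu^+$ whose functions enumerate the $x_\alpha$'s. Garti, Hayut, Horowitz and Magidor \cite{GHHM} showed that a statement of this kind is necessary for $\gp=\mu$. We prove that, over a model of $\GCH$, it is the only obstruction.

\begin{theorem}\label{ThmGp}
Assume $\GCH$. The following are equivalent:
\begin{enumerate}
\item $(\ast)_\mu$ holds;
\item $\gp=\mu$ holds in some proper cardinal-preserving forcing extension.
\end{enumerate}
\end{theorem}

Levinski, Magidor and Shelah \cite{LMS} obtained a model of $\GCH$ together with $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ from a hypothesis weaker than a $2$-huge cardinal. Hence:

\begin{corollary}
If $\mathsf{ZFC}$ is consistent with a $2$-huge cardinal, then it is consistent with $\gp=\aleph_\omega$.
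\end{corollary}

\subsection{The forcing}
We need to add $\mu$ clubs that witness the failure of Galvin's property, while keeping control of all the other clubs of the extension. The situation resembles that of the filter generated by an independent family in \cite[\S3]{BGGP}, where Galvin's property is analyzed by looking at the generators on which a given set depends. Here the generators are the clubs of closure points of $\mu$ generic functions, and a condition may promise that an ordinal lies in countably many of them. The poset is a variant of Asper\'o's forcing for adding many Baumgartner clubs \cite{Aspero}. In particular, Clause~(4) below and its role in properness come from there.

Recall that if $\delta$ is an indecomposable ordinal, then a finite union of sets of ordinals of order type less than $\delta$ has order type less than $\delta$.

\begin{definition}\label{DefP}
A condition in $\mathbb{P}$ is a pair $p=(g_p,F_p)$ such that:
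\begin{enumerate}
\item $g_p$ is a finite partial function from $\mu\times\omega_1$ to $\omega_1$;
\item $F_p$ is a function from a finite set of countably infinite indecomposable ordinals to $[\mu]^{\leq\aleph_0}$;
\item if $i\in F_p(\delta)$, $\xi<\delta$ and $(i,\xi)\in\dom(g_p)$, then $g_p(i,\xi)<\delta$;
\item if $\varepsilon<\delta$ are in $\dom(F_p)$, then $\otp(F_p(\varepsilon))<\delta$.
\end{enumerate}
We let $q\geq p$ if $g_q\supseteq g_p$, $\dom(F_q)\supseteq\dom(F_p)$, and $F_q(\delta)\supseteq F_p(\delta)$ for all $\delta\in\dom(F_p)$.
\end{definition}

Write $u(p):=\{i\mid\exists\xi\,(i,\xi)\in\dom(g_p)\}$. Let $p+q$ be the pair formed by $g_p\cup g_q$ and the pointwise union of $F_p$ and $F_q$. It is a condition if and only if $p$ and $q$ are compatible.

Say that a countably infinite indecomposable $\delta$ is \emph{above $p$} if it exceeds all members of $\ran(g_p)\cup\dom(F_p)$ and the order types of all values of $F_p$. In that case, for any countable $X\s\mu$, adding $(\delta,X)$ to $F_p$ gives a condition, which we denote by $p+(\delta,X)$.

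\begin{lemma}\label{LemGeneric}
Let $N\prec H(\theta)$ be countable with $\mu\in N$, and put $\delta:=\delta_N$. Every $q\in\mathbb{P}$ with $\delta\in\dom(F_q)$ and $N\cap\mu\s F_q(\delta)$ is $(N,\mathbb{P})$-generic. In particular, $\mathbb{P}$ is proper.
\end{lemma}
\begin{proof}
The last assertion follows from the first, because $\delta$ is above every $p\in\mathbb{P}\cap N$. Let $D\in N$ be dense and open. The hypothesis on $q$ passes to its extensions, so we may assume that $q\in D$, and we have to find $r\in D\cap N$ compatible with $q$.

Put $R:=u(q)\cap N$, $L:=\dom(F_q)\cap\delta$ and $Y:=\bigcup_{\varepsilon\in L}F_q(\varepsilon)$. By Clause~(4), $\otp(Y)<\delta$. Let $\mathcal{A}$ be the set of all $r\in D$ such that:
\begin{itemize}
\item $g_q\cap N\s g_r$, $R\s u(r)$, $|u(r)|=|u(q)|$ and $L\s\dom(F_r)$;
\item $\otp(F_r(\varepsilon))=\otp(F_q(\varepsilon))$ and $F_r(\varepsilon)\cap R=F_q(\varepsilon)\cap R$ for $\varepsilon\in L$.
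\end{itemize}
All the parameters of this definition lie in $N$, so $\mathcal{A}\in N$. Clearly $q\in\mathcal{A}$.

\begin{claim}
There is $r\in\mathcal{A}\cap N$ with $u(r)\cap Y\s R$.
\end{claim}
\begin{proof}[Proof of claim]
Let $k:=|u(q)\setminus R|$. If $k=0$, any $r\in\mathcal{A}\cap N$ works, so assume $k>0$. For each countable $w\in N$, the condition $q$ witnesses that $u(r)\setminus R$ misses $w$ for some $r\in\mathcal{A}$. By elementarity this holds for every countable $w\s\mu$. So $N$ contains a sequence $\langle r_\nu\mid\nu<\omega_1\rangle$ in $\mathcal{A}$ for which the sets $u(r_\nu)\setminus R=\{i^l_\nu\mid l<k\}$ are pairwise disjoint. Thinning it out inside $N$, we may assume that $\nu\mapsto i^l_\nu$ is strictly increasing for each $l<k$.

Then each set $\{\nu<\delta\mid i^l_\nu\in Y\}$ has order type at most $\otp(Y)<\delta$. Since $\delta$ is indecomposable, some $\nu<\delta$ lies in none of them. Take $r:=r_\nu$.
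\end{proof}

We check that $q+r$ is a condition. If $(i,\xi)\in\dom(g_q)\cap N$ then $i\in F_q(\delta)$ and $\xi<\delta$, so $g_q(i,\xi)<\delta$, and therefore $g_r(i,\xi)=g_q(i,\xi)$. Since $\dom(g_r)\s N$, this shows that $g_q\cup g_r$ is a function. Since $F_r(\varepsilon)\times\varepsilon\s N$ for every $\varepsilon\in\dom(F_r)$, it also shows that $g_q$ satisfies Clause~(3) with respect to $F_r$.

Next, let $i\in F_q(\varepsilon)$, $\xi<\varepsilon$ and $(i,\xi)\in\dom(g_r)$. If $\varepsilon\geq\delta$ then $g_r(i,\xi)<\delta\leq\varepsilon$. If $\varepsilon\in L$ then $i\in u(r)\cap Y\s R$, so $i\in F_r(\varepsilon)$, and again $g_r(i,\xi)<\varepsilon$. Thus Clause~(3) holds.

Finally, let $\varepsilon<\varepsilon'$ be in $\dom(F_q)\cup\dom(F_r)$. As $\varepsilon'$ is indecomposable, it suffices to see that $F_q(\varepsilon)$ and $F_r(\varepsilon)$, when defined, have order type less than $\varepsilon'$. If $\varepsilon'<\delta$, then both ordinals lie in $\dom(F_r)$, and we use Clause~(4) for $r$ together with the definition of $\mathcal{A}$. If $\varepsilon'\geq\delta$, then $\varepsilon'\in\dom(F_q)$, and we use Clause~(4) for $q$ together with $r\in N$.
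\end{proof}

\begin{lemma}\label{LemCC}
Under $\mathsf{CH}$, $\mathbb{P}$ is $\aleph_2$-cc.
\end{lemma}
\begin{proof}
Given $\aleph_2$ conditions $p$, we may assume by $\mathsf{CH}$ that the countable sets $u(p)\cup\bigcup\ran(F_p)$ form a $\Delta$-system with root $w$. By $\mathsf{CH}$ again, two of the conditions have the same $\dom(F_p)$, the same $g_p\restriction(w\times\omega_1)$, and the same function $\delta\mapsto F_p(\delta)\cap w$. Their sum is a condition: Clauses (1) and (3) hold by the agreement on $w$, and Clause~(4) by indecomposability.
\end{proof}

Any pair $(i,\xi)$ can be added to $\dom(g_p)$ with the value $0$. So $\mathbb{P}$ adds total functions $g_i\colon\omega_1\to\omega_1$ for $i<\mu$, and clubs $C_i:=\{\zeta<\omega_1\mid g_i[\zeta]\s\zeta\}$. Like the members of an independent family, these clubs include a given set only if that set depends on them.

\begin{lemma}\label{LemFailure}
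In $V^{\mathbb{P}}$, the set $\bigcap_{i\in I}C_i$ is finite for every uncountable $I\s\mu$.
\end{lemma}
\begin{proof}
It suffices to show that a subset of $\omega_1$ of order type $\omega$ is included in only countably many $C_i$'s. Let $p$ force that $\dot{x}$ is such a set, with supremum $\sigma$. Choose a countable $N\prec H(\theta)$ containing $\mu$, $p$, $\dot{x}$ and $\sigma$. We claim that $p+(\delta_N,N\cap\mu)$ forces $\{i\mid\dot{x}\s\dot{C}_i\}\s N$.

Otherwise, some extension $q$ of this condition forces $\dot{x}\s\dot{C}_i$ for some $i\notin N$. Choose $\eta<\sigma$ above all members of $\dom(F_q)\cap\sigma$ and such that $(i,\eta)\notin\dom(g_q)$. Note that $\eta\in N$. By Lemma~\ref{LemGeneric}, $q$ is compatible with some $r\in N$ that extends $p$ and forces a value $\zeta$ for $\min(\dot{x}\setminus(\eta+1))$. Thus $\eta<\zeta<\sigma$.

The index $i$ does not occur in $r$. Hence $(i,\eta)\notin\dom(g_{q+r})$, and every $\varepsilon>\eta$ with $i\in F_{q+r}(\varepsilon)$ satisfies $\varepsilon\geq\sigma>\zeta$. So we may extend $q+r$ by assigning to $(i,\eta)$ the value $\zeta$. The resulting condition forces $\zeta\in\dot{x}\setminus\dot{C}_i$, a contradiction.
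\end{proof}

\subsection{Galvin's property for $\mu^+$ clubs}
Lemma~\ref{LemGeneric} asks only that $F_q(\delta_N)$ \emph{include} $N\cap\mu$. One condition can therefore be generic for uncountably many models, provided that their traces on $\mu$ lie in a common countable set. This is what $(\ast)_\mu$ supplies.

\begin{lemma}\label{LemGalvin}
Assume $\GCH$ and $(\ast)_\mu$. Then $\mathbb{P}$ forces $\Gal(\Cub,\aleph_1,\mu^+)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{LemGeneric} and \ref{LemCC}, $\mathbb{P}$ preserves cardinals. Let $\langle\dot{D}_\alpha\mid\alpha<\mu^+\rangle$ be names that the weakest condition forces to be clubs. For each $\alpha$ choose an increasing continuous chain $\langle N^\alpha_\nu\mid\nu<\omega_1\rangle$ of countable elementary submodels of $H(\theta)$ with $\mu,\dot{D}_\alpha\in N^\alpha_0$ and $\nu\s N^\alpha_\nu$. The set $\{\nu\mid N^\alpha_\nu\cap\omega_1=\nu\}$ is a club. Since $2^{\aleph_1}<\mu$, after passing to $\mu^+$ of the indices we may assume that it is the same club $E$ for all $\alpha$.

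Let $T$ be the set of all $\omega_1$-sequences of countable subsets of some one $\mu_n$. By $\GCH$, $|T|=\mu$. Put
$$s^\alpha_n:=\langle N^\alpha_\nu\cap\mu_n\mid\nu<\omega_1\rangle\in T.$$
Apply $(\ast)_\mu$, with $T$ in place of $\mu$, to the countable sets $\{s^\alpha_n\mid n<\omega\}$. We get an uncountable $I\s\mu^+$ such that $S:=\{s^\alpha_n\mid\alpha\in I,\ n<\omega\}$ is countable. Consequently, for every $\nu<\omega_1$ the set
$$X_\nu:=\bigcup_{\alpha\in I}(N^\alpha_\nu\cap\mu)=\bigcup_{s\in S}s(\nu)$$
is countable.

Given $p\in\mathbb{P}$ and $\eta<\omega_1$, pick $\delta\in E\setminus\eta$ above $p$. By Lemma~\ref{LemGeneric}, the condition $p+(\delta,X_\delta)$ is $(N^\alpha_\delta,\mathbb{P})$-generic for every $\alpha\in I$. Since $\dot{D}_\alpha\in N^\alpha_\delta$ and $N^\alpha_\delta\cap\omega_1=\delta$, it forces $\delta\in\dot{D}_\alpha$ for every $\alpha\in I$. By density, the closed set $\bigcap_{\alpha\in I}\dot{D}_\alpha$ is forced to be unbounded in $\omega_1$.
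\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGp}]
Assume (1) and force with $\mathbb{P}$, which is proper and preserves cardinals. Lemma~\ref{LemFailure} gives $\gp\geq\mu$ in the extension, and Lemma~\ref{LemGalvin} gives $\gp\leq\mu$.

For the converse we use the argument of \cite{GHHM}. Let $\langle x_\alpha\mid\alpha<\mu^+\rangle\in V$ be a sequence of countable subsets of $\mu$, and work in an extension as in (2). For each $n$ there is a witness to the failure of $\Gal(\Cub,\aleph_1,\mu_n^+)$. Putting these together we get clubs $\langle B_i\mid i<\mu\rangle$ such that no uncountably many of them include a common club.

Apply $\Gal(\Cub,\aleph_1,\mu^+)$ to the clubs $\omega_1\cap\bigcap_{i\in x_\alpha}B_i$. We obtain an uncountable $I$ such that the $B_i$'s with $i\in\bigcup_{\alpha\in I}x_\alpha$ include a common club. Hence $\bigcup_{\alpha\in I}x_\alpha$ is countable. By properness it is covered by a set $y\in V$ that is countable in $V$. The set $\{\alpha<\mu^+\mid x_\alpha\s y\}$ belongs to $V$ and is uncountable, so it witnesses $(\ast)_\mu$ for the given sequence.
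\end{proof}

The proof of Lemma~\ref{LemGeneric} relies on conditions being finite, since a countable union of sets of small order type need not have small order type. For this reason it does not lift to the higher Galvin numbers $\gp_\kappa$ of \cite{GHHM}, which are defined in the same way from the clubs of $\kappa^+$.

\begin{question}
Is it consistent that $\cf(\gp_\kappa)=\kappa$ for some uncountable regular cardinal $\kappa$?
\end{question}

\end{document}
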